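\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem*{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\newtheorem*{Lem}{Lemma}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of the asphericity of certain LOT-presentations]
{A short proof of the asphericity of certain LOT-presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.V.~Ivanov proved that $\langle x_1, \dots, x_m \,\|\, U x_i U^{-1} = x_{i+1},\
i = 1, \dots, m-1 \rangle$ is an aspherical presentation for every word $U$.
We show that making $U$ a generator turns it into a one-relator presentation
whose relator is not a proper power. This gives a proof in a few lines, with no
case distinction on $U$ and no use of the earlier theorem of Ivanov and Klyachko.
A short proof of Lyndon's asphericity theorem is included.
\end{abstract}
\maketitle

Fix $m \ge 2$ and a word $U = U(x_1, \dots, x_m)$ over the alphabet
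$\{x_1^{\pm 1}, \dots, x_m^{\pm 1}\}$, and consider the presentation
\begin{equation}\label{lot}
\langle x_1, \dots, x_m \ \|\ U x_i U^{-1} = x_{i+1}, \ i = 1, \dots, m-1 \rangle .
\end{equation}
We call a presentation \emph{aspherical} if its standard 2-complex has $\pi_2 = 0$.

The asphericity of \eqref{lot} was established in two stages.
\begin{enumerate}
\item[(A1)] Ivanov and Klyachko \cite{IK01} settled the case in which $U$ cannot be
written as $U_2 U_1$ with $x_1$ absent from $U_2$ and $x_m$ absent from $U_1$.
\item[(A2)] Ivanov \cite{I02} settled the remaining case by induction on $m$. His
argument uses (A1), Lyndon's theorem on one-relator presentations \cite{L50} for
$m = 2$, and a chain of Andrews--Curtis moves that removes $x_1$ from the word $U_2U_1$.
\end{enumerate}

These results bear on Whitehead's question \cite{W41} whether asphericity passes to
subcomplexes of 2-complexes, because one more 2-cell, attached along $x_1$, makes the
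complex of \eqref{lot} contractible. They are also instances of the asphericity problem
for presentations given by labeled oriented trees (LOTs), which Howie \cite{H85} related
to ribbon disk complements.

The purpose of this note is to replace both (A1) and (A2) by one change of generators.

\begin{Thm}[Ivanov \cite{I02}]
For every $m \ge 2$ and every word $U$, presentation \eqref{lot} is aspherical.
\end{Thm}

\begin{Cor}[Ivanov \cite{I02}]
The same is true, for any integers $k_1, \dots, k_{m-1}$, of
$$
\langle x_1, \dots, x_m \ \|\ U^{k_i} x_i U^{-k_i} = x_{i+1}, \ i = 1, \dots, m-1 \rangle .
$$
\end{Cor}

The idea is that $x_1$ and $t = U$ generate the group, and only one relation between them
is needed. This is the classical Magnus rewriting $x_{i+1} = t^i x_1 t^{-i}$ of a
one-relator presentation (see \cite{LS77}) read backwards; Klyachko \cite{K93} used such
rewriting for relators of exponent sum one. A related result is Rosebrock's theorem
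\cite{R10} that a LOT is aspherical if all its generators can be expressed, one relation
at a time, through two of them. That theorem does not apply directly to \eqref{lot},
since $U$ may involve every $x_i$. We know of no earlier use of the reduction below to
prove the Theorem, although we know \cite{IK01} only from the account in \cite{I02}.

Of the ingredients of (A2), we keep only the one that serves there as the base of the induction.

\begin{Lem}[Lyndon \cite{L50}]
A presentation with a single relator $R$ is aspherical if $R$ is nonempty, cyclically
reduced and not a proper power.
\end{Lem}

So that no work is left to this citation, we prove the Lemma at the end of the note.
\medskip

{\em Proof of Theorem.}
The following two moves do not change the homotopy type of the 2-complex of a presentation.
\begin{enumerate}
\item[(T1)] Add or delete a generator $y$ together with a relation $y = V$, where $y$
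occurs neither in $V$ nor in the other relations.
\item[(T2)] Replace one relator by a word that is conjugate to it modulo the other relators.
\end{enumerate}
Indeed, (T1) is an elementary expansion or collapse, and (T2) changes the attaching map of
one 2-cell by a homotopy in the rest of the complex \cite[Proposition 0.18]{Ha02}.

Let $t$ be a new letter and put
$$
W = U(x_1,\ t x_1 t^{-1},\ \dots,\ t^{m-1} x_1 t^{-(m-1)}) .
$$
With $i$ running over $1, \dots, m-1$, transform \eqref{lot} as follows:
\begin{align*}
\eqref{lot} \ &\to\ \langle x_1, \dots, x_m, t \ \|\ t = U, \ \ U x_i U^{-1} = x_{i+1} \rangle
 && \text{by (T1)} \\
&\to\ \langle x_1, \dots, x_m, t \ \|\ t = U, \ \ t x_i t^{-1} = x_{i+1} \rangle
 && \text{by (T2)} \\
&\to\ \langle x_1, \dots, x_m, t \ \|\ t = U, \ \ t^i x_1 t^{-i} = x_{i+1} \rangle
 && \text{by (T2) for } i = 2, 3, \dots \text{ in turn} \\
&\to\ \langle x_1, \dots, x_m, t \ \|\ t = W, \ \ t^i x_1 t^{-i} = x_{i+1} \rangle
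 && \text{by (T2)} \\
&\to\ \langle x_1, t \ \|\ t = W \rangle && \text{by (T1).}
\end{align*}
By (T2) we may replace the relator $t^{-1} W$ by its cyclic reduction $R$. Since $W$ is a
product of conjugates of $x_1^{\pm 1}$, the exponent sum of $t$ in $R$ is $-1$. Hence $R$ is
neither empty nor a proper power, and the Lemma applies. \qed
\medskip

{\em Proof of Corollary.}
Make the same moves, with $t^{k_i} x_i t^{-k_i}$ in the second line. In the third and
fourth lines and in the definition of $W$, use $t^{n_i} x_1 t^{-n_i}$ in place of
$t^i x_1 t^{-i}$, where $n_i = k_1 + \dots + k_i$. The exponent sum of $t$ in $R$ is
still $-1$. \qed
\medskip

The ideas in the proof of the Lemma are known. The height function constructed below is a
\emph{stacking} in the sense of Louder and Wilton \cite{LW17}, and we obtain it by
rephrasing their tower argument as an extremal choice. The use of highest and lowest edges
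goes back to Duncan and Howie \cite{DH91}, and the count of corners is of the kind in
Sieradski's coloring test \cite{S83}. Lyndon's theorem is also derived by means of
stackings in \cite{LW22}.
\medskip

{\em Proof of Lemma.}
Let $C$ be a circle divided into oriented edges, labeled by generators, around which one
reads $R$. Write $e_-$ and $e_+$ for the initial and terminal vertices of an edge $e$.
Call a real function $h$ on the vertices of $C$ \emph{admissible} if
\begin{equation}\label{adm}
\sgn \bigl( h(e_-) - h(f_-) \bigr) = \sgn \bigl( h(e_+) - h(f_+) \bigr)
\end{equation}
whenever the edges $e, f$ have the same label. Constant functions are admissible. Choose an
admissible $h$ with the largest possible number of values, and call $h(v)$ the
\emph{height} of $v$. We claim that $h$ is injective.

Form a graph $\Gamma$ from $C$ by identifying vertices of equal height, and identifying
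equally labeled edges $e, f$ for which both sides of \eqref{adm} vanish. The quotient map
$p \colon C \to \Gamma$ preserves labels and orientations. As $R$ is cyclically reduced,
$p$ is locally injective, so every vertex of the connected graph $\Gamma$ has degree at least 2.

Suppose that $\Gamma$ is not a circle. Then $\dim H^1(\Gamma; \mathbb R) \ge 2$, so
$p^* \colon H^1(\Gamma; \mathbb R) \to H^1(C; \mathbb R) \cong \mathbb R$ has a nonzero
kernel. Thus there are a 1-cochain $c$ on $\Gamma$ that is not a coboundary and a function
$g$ on the vertices of $C$ such that
$$
g(e_+) - g(e_-) = c(p(e)) \quad \text{for every edge } e \text{ of } C .
$$
Since $c$ is not a coboundary, $g$ does not descend to $\Gamma$; that is, $g$ separates two
vertices of equal height. For small $\varepsilon > 0$, the function $h + \varepsilon g$ keeps
all strict inequalities between values of $h$, and so it has more values than $h$. It is
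also admissible. Indeed, let $e, f$ have the same label. If $p(e) \ne p(f)$, the two signs
in \eqref{adm} are nonzero and do not change. If $p(e) = p(f)$, the two differences in
\eqref{adm} both become $\varepsilon (g(e_-) - g(f_-))$. This contradicts the choice of $h$.

So $\Gamma$ is a circle and $p$ is a covering. Its degree is 1, because $R$ is not a proper
power, and the claim follows. Distinct edges of $C$ with the same label have distinct
initial vertices, again because $R$ is cyclically reduced. Hence, by \eqref{adm},
\begin{enumerate}
\item[$(*)$] of two distinct edges of $C$ with the same label, one is strictly higher than
the other at both ends.
\end{enumerate}

Now assume that the presentation is not aspherical. By the standard fact that diagrammatic
reducibility implies asphericity \cite{S83}, \cite{G87}, there is a \emph{reduced spherical
diagram} over it. This is a cell decomposition of the 2-sphere, with oriented and labeled
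edges, in which the boundary polygon of every face is a copy of $C$, and the two sides of
every edge correspond to distinct edges of $C$. Let it have $n_0$ vertices, $n_1$ edges and
$n_2$ faces, and hence $2n_1$ corners.

Each corner corresponds to a vertex of $C$ and so has a height. By $(*)$, every edge of the
diagram has an \emph{upper} and a \emph{lower} side: at both ends of the edge, the corner on
the upper side is strictly higher than the corner on the lower side. Call a corner
\emph{mixed} if one of the two sides that bound it is upper and the other is lower.

At any vertex of the diagram, a highest corner is bounded by two upper sides and a lowest
corner by two lower sides. So at least $2n_0$ corners are not mixed.

Next, fix a generator occurring in $R$. Among the edges of $C$ with this label, the highest
gives an upper side in every face, and the lowest gives a lower side in every face. Going
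around a face, we therefore pass at least two mixed corners. So at least $2n_2$ corners are mixed.

Altogether $2n_1 \ge 2n_0 + 2n_2$, contrary to Euler's formula $n_0 - n_1 + n_2 = 2$. \qed

\end{document}
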